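\documentclass[aps,prd]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\K}{\mathcal{K}}

\begin{document}
\title{\bf Predictions for the nonstrange even-parity beauty mesons\\ from the charm poles and the $B^*_{s0}(5700)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We predict the masses and widths of the nonstrange scalar and axial-vector beauty mesons, $B_0^*$ and $B_1'$, in heavy meson chiral perturbation theory. These states are broad, so we work with their poles and expand only the difference between the beauty and charm inverse scattering amplitudes. At first order in $1/m_Q$ and leading order in the chiral and $1/N_c$ expansions, this difference has three parts: recoil terms fixed by Lorentz invariance, a term fixed by the ground-state masses, and one constant, which the recently measured $B^*_{s0}$ mass determines. The resulting relation between charm and beauty poles involves no regulator and none of the poorly known couplings of the excited doublets. With the charm poles of unitarized chiral perturbation theory as input, it gives $5506(12)-87(14)\,i$ MeV for $B_0^*$ and $5551(11)-89(14)\,i$ MeV for $B_1'$. The errors include an estimate of the omitted orders. The masses are about 30 MeV lower, and the widths 50--60 MeV smaller, than the standard predictions made from the same charm poles. We trace most of the difference to a logarithm of the heavy meson mass in those calculations, which is incompatible with heavy quark flavor symmetry.
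\end{abstract}
\maketitle

\section{Introduction}

Mesons containing one heavy quark $Q$ are classified by heavy quark symmetry \cite{IW}. For $m_Q\to\infty$ the light degrees of freedom are insensitive to the spin and flavor of $Q$, and their own spin and parity, $s_l^P$, label degenerate doublets. The three lowest doublets are $\frac12^-$ ($J^P=0^-,1^-$), $\frac12^+$ ($0^+,1^+$) and $\frac32^+$ ($1^+,2^+$). With strange and nonstrange members, they make twelve states for each heavy flavor. Charm and beauty excitation energies differ at order $\Lambda^2_{\rm QCD}/m_Q$. Controlling this difference is the main difficulty in predicting one spectrum from the other.

The $\frac12^-$ and $\frac32^+$ beauty doublets are well measured \cite{PDG}. LHCb has now observed a narrow $B_s^0\pi^0$ peak at $5698.9\pm1.5\pm0.6$ MeV \cite{LHCb}, which we identify with the $B^*_{s0}$. Its mass agrees with lattice QCD \cite{HMS,GM}, and it places the spin partner $B'_{s1}$ within a few MeV of 5747 MeV \cite{NZ,AEFN}. The two masses that remain poorly known are those of the nonstrange $B_0^*$ and $B_1'$. They are the subject of this paper.

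The low-energy theory of these systems is heavy meson chiral perturbation theory (HMChPT) \cite{Cas}. Building on Ref.~\cite{MS}, Alhakami \cite{Alh} fitted one-loop mass formulas for all three doublets to the charm spectrum and obtained $m_{B_0^*}=5681(25)(18)$ MeV and $m_{B_1'}=5719(26)(18)$ MeV. Similar values follow from heavy quark symmetry alone \cite{Col,CY}. In Ref.~\cite{Alh} the heavy quark kinetic energy in the $\frac12^+$ doublet had to be guessed, two couplings were scanned, and two coefficients were adjusted to beauty data. The nonstrange inputs were Breit--Wigner masses, and for the broad $D_0^*$ that line shape conflicts with chiral symmetry \cite{Du21}.

Unitarized chiral perturbation theory describes the same states as poles of scattering amplitudes \cite{KL,Guo06}. With constants fitted to lattice data \cite{Liu}, it puts the lightest $D_0^*$ near 2.1 GeV and gives the standard beauty predictions, $5535^{+9}_{-11}-113^{+15}_{-17}\,i$ MeV and $5584^{+9}_{-11}-119^{+14}_{-17}\,i$ MeV \cite{Alb,Du18}. The quoted errors come from the charm fit. The passage from charm to beauty rests on a prescription for a subtraction constant. Such prescriptions can conflict with heavy quark scaling, as noted in Refs.~\cite{Cleven,AGW}, and Ref.~\cite{GL} estimated some of the $1/m_Q$ corrections from ground-state masses. To our knowledge, no determination of the nonstrange poles has yet used the measured $B^*_{s0}$ mass.

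Our aim is to replace both the guess of Ref.~\cite{Alh} and the prescription of Refs.~\cite{Alb,Du18} by a low-energy theorem. Section II derives the $1/m_Q$ correction to the inverse $S$-wave amplitudes and the relation it implies between strange and nonstrange states. Section III evaluates the poles, estimates the errors and compares with earlier work. We conclude in Sec.~IV.

\section{Pole formalism}

Let $P$ be a member of the nonstrange $\frac12^-$ doublet, with mass $M$. We consider two elastic $S$-wave channels: $P\pi$ with isospin $\frac12$, labeled $a=n$, and $PK$ with isospin $0$, labeled $a=s$. The Goldstone boson has mass $m_a$, decay constant $F_a$, center-of-mass momentum $k$ and energy $\omega=\sqrt{m_a^2+k^2}$. The amplitude is
\begin{equation}\label{f}
f_a=\frac{1}{\K_a(\omega)-ik},\qquad \K_a=k\cot\delta_a .
\end{equation}
A $\frac12^+$ meson is a solution of $\K_a=ik$. The strange states have $k=i\kappa$ with $\kappa>0$, and the nonstrange resonances have ${\rm Im}\,k<0$. We measure the pole position from the heavy meson mass, $E=\sqrt s-M$, where $\sqrt s=\sqrt{M^2+k^2}+\omega$. Inverting this gives
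\begin{equation}\label{kin}
\omega=\frac{E(2M+E)+m_a^2}{2(M+E)} .
\end{equation}

At order $1/m_Q$ the heavy quark Lagrangian contains a kinetic and a chromomagnetic operator. The latter is linear in the heavy quark spin. Between $s_l=\frac12$ states its matrix elements are therefore proportional to $\mathbf s_Q\cdot\mathbf s_l$, which equals $-\frac34$ for $J=0$ and $\frac14$ for $J=1$. It cancels from any average with weights $\frac14$ and $\frac34$, including its insertions inside loops. Mixing of the $1^+$ channel with $s_l=\frac32$ affects the $S$ wave only at second order.

From now on $M$, $E$ and $\K_a$ denote such spin averages. The remaining interaction conserves the heavy quark spin, so the target can be treated as a particle with the spin $\boldsymbol\sigma/2$ of the light degrees of freedom. For any quantity we write $\delta$ for its beauty value minus its charm value, with amplitudes compared at equal $k$.

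We need $f_a$ through second order in the chiral expansion, whose small scale is $p\sim\omega\sim m_a$. The two bosons can attach to the light quark line in direct or crossed order, with flavor factors $A_a$ and $X_a$. For pions these are the isospin-$\frac12$ projections of $\frac12\tau^i\tau^j$ in the two orders. For kaons, each of the two charge states couples with unit strength to a single strange intermediate state, and there is no crossed term. Hence
\begin{equation}\label{flavor}
(A_n,X_n)=(\tfrac32,-\tfrac12),\qquad (A_s,X_s)=(2,0).
\end{equation}
Both channels have $A_a-X_a=2$, while $c_a\equiv A_a+X_a$ takes the values $c_n=1$ and $c_s=2$. There are three contributions to $f_a$, and their structure is familiar from pion--nucleon scattering \cite{FMS}.

The first is the Weinberg--Tomozawa term \cite{WT}, whose invariant amplitude is $(A_a-X_a)(s-u)/4F_a^2$. If $z$ is the cosine of the scattering angle, then $s-u=4\omega\sqrt{M^2+k^2}+2k^2(1+z)$. Averaging over $z$ and dividing by $8\pi\sqrt s$, we find
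\begin{equation}\label{WT}
4\pi F_a^2f_a^{\rm WT}=\frac{\omega\sqrt{M^2+k^2}+k^2/2}{\sqrt s}
=\omega-\frac{\omega^2-k^2/2}{M}+O(1/M^2).
\end{equation}

The second is the exchange of the ground-state doublet. Lorentz invariance \cite{LM} requires the vertex for a boson of momentum $\mathbf q$ to be $g\,\boldsymbol\sigma\cdot(\mathbf q-\omega\mathbf V)/\sqrt2F_a$. Here $g$ is the $P^*P\pi$ coupling and $\mathbf V$ is the mean of the heavy meson velocities before and after the vertex. In the direct graph the vertices are proportional to $\boldsymbol\sigma\cdot\mathbf q$ and $\boldsymbol\sigma\cdot\mathbf q'$, and the denominator is independent of angle. That graph is a pure $P$ wave.

In the crossed graph the intermediate heavy meson has momentum $-\mathbf q-\mathbf q'$. The two vertices then contain the vectors $\mathbf q'+\omega(2\mathbf q+\mathbf q')/2M$ and $\mathbf q+\omega(\mathbf q+2\mathbf q')/2M$. Their vector product is along $\mathbf q\times\mathbf q'$ and has no $S$ wave. Their scalar product gives, to order $1/M$,
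\begin{equation}\label{Born}
4\pi F_a^2f_a^{\rm ex}=\frac{g^2X_a}{2}\int_{-1}^1\frac{dz}{2}\,
\frac{k^2z(1+\omega/M)+2\omega k^2/M}{\omega+k^2(1+2z)/2M}
=\frac{g^2X_a}{M}\left(k^2-\frac{k^4}{6\omega^2}\right).
\end{equation}
Corrections of order $1/m_Q$ to $g$ itself affect only $P$ waves at this order.

The third comes from the second-order contact terms \cite{GHKM}. Those with an $S$-wave part contain either the quark mass matrix $\chi_+$, or two Goldstone derivatives giving $q\cdot q'=\omega^2-k^2z$ or $\omega^2$. Both derivative structures project to $\omega^2$. Each operator occurs as a flavor matrix acting on the heavy field, which gives the factor $c_a$, and as a flavor trace, which gives the factor 1. Thus
\begin{equation}\label{ct}
4\pi F_a^2f_a^{\rm ct}=(c_ad+d_0)\,m_a^2+(c_ab+b_0)\,\omega^2 ,
\end{equation}
with four real constants that depend on $m_Q$. The trace terms $d_0$ and $b_0$ need an extra quark loop and are suppressed by $1/N_c$ \cite{LS}. The constant $d$ multiplies the mass term $d\chi_+/2$, so it also splits the ground states:
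\begin{equation}\label{d}
d=\frac{M_{\rm strange}-M}{2(m_K^2-m_\pi^2)} .
\end{equation}

No other term contributes at order $p^2/m_Q$. Loops and further counterterms start at $O(p^3)$ and are independent of the heavy flavor in the static limit. A $1/m_Q$ insertion can lower their chiral order only through a ground-state mass shift that survives in the chiral limit. The kinetic shift is common to the whole multiplet and is absorbed in $M$, while the hyperfine shift has been averaged away. Exchange of the excited doublets is contained in the constants.

Because $k$ is the same for both flavors, Eq.~\eqref{f} gives exactly $\delta\K_a=-\delta f_a/(f_a^{(b)}f_a^{(c)})$. At leading order each factor in the denominator is $\omega/4\pi F_a^2$. Inserting Eqs.~\eqref{WT}--\eqref{ct} yields the low-energy theorem
\begin{equation}\label{LET}
\frac{\delta\K_a(\omega)}{4\pi F_a^2}=-\rho_a(\omega)-c_a\,\delta b-\delta b_0-\delta d_0\,\frac{m_a^2}{\omega^2}+O(p/m_Q,\,1/m_Q^2).
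\end{equation}
The known part is
\begin{equation}\label{rho}
\rho_a(\omega)=\left(\frac1{M_c}-\frac1{M_b}\right)\left[1-\frac x2-g^2X_a\left(x-\frac{x^2}{6}\right)\right]+c_a\,\delta d\,\frac{m_a^2}{\omega^2},
\qquad x=\frac{k^2}{\omega^2},
\end{equation}
where $M_c$ and $M_b$ are the spin-averaged $D$ and $B$ masses. All static contributions, at any number of loops, have canceled from the numerator $\delta f_a$.

At leading order in $1/N_c$ the only unknown is $\delta b$. Eliminating it between the two channels gives our main relation,
\begin{equation}\label{main}
\delta\K_n(\omega)=-4\pi F_\pi^2\left\{\rho_n(\omega)-\frac12\left[\rho_s(\omega')+\frac{\delta\K_s(\omega')}{4\pi F_K^2}\right]\right\},
\end{equation}
where $\omega$ and $\omega'$ are independent. It contains no regulator or renormalization scale. $SU(3)$ symmetry has been applied only to a quantity that is already of order $1/m_Q$, so its breaking is doubly suppressed.

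We use Eq.~\eqref{main} at the poles, where the chiral series for $f_a$ itself diverges. This is reasonable because $\delta\K_a$ has no elastic unitarity cut and no singularity at the poles of $f_a$. Its expansion is limited by left-hand cuts, inelastic thresholds and zeros of $f_a$, as in the inverse amplitude method \cite{Truong}. Our working assumption is that the omitted orders have their natural size there. Only the small difference $\delta\K_a$ is expanded, and the large function $\K_a^{(c)}$ is taken from charm input.

The strange bound states determine $\delta\K_s$. Let their binding momenta be $\kappa_c$ and $\kappa_b$, and let $r_0$ be the charm effective range. At $k=i\kappa_b$ we have $\K_s^{(b)}=-\kappa_b$ and $\K_s^{(c)}=-\kappa_c-\frac12r_0(\kappa_b^2-\kappa_c^2)$. Therefore
\begin{equation}\label{Ks}
\delta\K_s\big|_{k=i\kappa_b}=-(\kappa_b-\kappa_c)\left[1-\tfrac12r_0(\kappa_b+\kappa_c)\right].
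\end{equation}
The nonstrange beauty pole then solves
\begin{equation}\label{pole}
\K_n^{(c)}(\omega_b)+\delta\K_n(\omega_b)=ik_b .
\end{equation}
To first order, $\omega_b=\omega_c-Z\,\delta\K_n(\omega_c)$, where $Z$ is the residue of $f_n^{(c)}$ in $\omega$. This is the usual perturbation formula for a pole \cite{DF}.

Finally, the spin partners are separated by the standard scaling of the chromomagnetic term,
\begin{equation}\label{hf}
(E_{1^+}-E_{0^+})^{(b)}=\frac{m_{B^*}-m_B}{m_{D^*}-m_D}\,(E_{1^+}-E_{0^+})^{(c)} .
\end{equation}
Here $E_{0^+}$ is measured from the pseudoscalar meson and $E_{1^+}$ from the vector meson.

\section{Results and discussion}

We work in the isospin limit and use, in MeV \cite{PDG},
\begin{equation}
\begin{split}
&m_\pi=138.0,\quad m_K=495.6,\quad F_\pi=92.1,\quad F_K=110.1,\\
&m_D=1867.2,\quad m_{D^*}=2008.6,\quad m_B=5279.6,\quad m_{B^*}=5324.8,
\end{split}
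\end{equation}
together with $g=0.567$ \cite{Alh}. Then $4\pi F_\pi^2=0.1066$ GeV$^2$, $4\pi F_K^2=0.1523$ GeV$^2$ and $1/M_c-1/M_b=0.3186$ GeV$^{-1}$. The spin-averaged strange--nonstrange splittings are 103.0 MeV for charm and 89.8 MeV for beauty, so $\delta d=-0.029$ GeV$^{-1}$. We assign an error of 5 MeV to Eq.~\eqref{hf}, comparable to the spread among the models of Ref.~\cite{AEFN}. The steps below are elementary arithmetic, and we give the intermediate values.

We begin with the strange channel. The charm masses, 2317.8 and 2459.5 MeV, give $E^{(c)}=450.8$ MeV. The LHCb mass and Eq.~\eqref{hf} give $E^{(b)}=419.4(4.1)$ MeV. If the peak were instead the $1^+$ state with an undetected photon \cite{LHCb}, $E^{(b)}$ would rise by one standard deviation. Equation~\eqref{kin} gives
\begin{equation}
\kappa_c=185.6~{\rm MeV},\qquad \kappa_b=254.1~{\rm MeV},\qquad \omega'=425.5~{\rm MeV}.
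\end{equation}
Lattice determinations find $|r_0|\lesssim0.3$ fm \cite{r0}, while the $DK$ scattering length of Ref.~\cite{Liu} corresponds to $r_0\simeq-0.5$ fm. We take $r_0=-0.1(5)$ fm to cover both. From Eqs.~\eqref{LET}, \eqref{rho} and \eqref{Ks},
\begin{equation}\label{db}
\delta\K_s=-76(39)~{\rm MeV},\qquad \rho_s=0.296~{\rm GeV}^{-1},\qquad \delta b=0.10(13)~{\rm GeV}^{-1}.
\end{equation}
The known term $\rho_s$ supplies $-45$ MeV of the $-76$ MeV, and the remaining constant is compatible with zero. Both theory and data say that the attraction grows from charm to beauty.

For the nonstrange channel we use the charm poles of Ref.~\cite{Du18}, $2105^{+6}_{-8}-102^{+10}_{-11}\,i$ MeV and $2247^{+5}_{-6}-107^{+11}_{-10}\,i$ MeV. Their average is, in MeV,
\begin{equation}
E^{(c)}=238.3-105.8\,i,\qquad \omega_c=231.8-94.7\,i,\qquad k_c=195.7-112.2\,i .
\end{equation}
We need $\K_n^{(c)}$ only within about 15 MeV of this point. We keep its chiral pole and add two real constants, which are fixed by $\K_n^{(c)}(\omega_c)=ik_c$:
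\begin{equation}\label{Kc}
\K_n^{(c)}(\omega)=\frac{4\pi F_\pi^2}{\omega}+\alpha+\beta\omega,\qquad \alpha=-197.2~{\rm MeV},\qquad\beta=-0.3656 .
\end{equation}
The residue is
\begin{equation}
Z=\left[-\frac{4\pi F_\pi^2}{\omega_c^2}+\beta-\frac{i\omega_c}{k_c}\right]^{-1}=-0.196+0.314\,i .
\end{equation}

Two quantities that were not fitted test this form. At the $D_0^*$ pole the coupling $|g_{D\pi}|^2=16\pi|s\,Z\,d\sqrt s/d\omega|$ gives $|g_{D\pi}|=9.6$ GeV, compared with $9.4(2)$ GeV in the full coupled-channel amplitude \cite{Alb}. The scattering length $1/\K_n^{(c)}(m_\pi)$ is 0.38 fm, compared with $0.37$ fm in Ref.~\cite{Liu}.

Equation~\eqref{pole} is solved by
\begin{equation}
\omega_b=224.2-84.6\,i~{\rm MeV},\qquad k_b=185.8-102.1\,i~{\rm MeV}.
\end{equation}
Indeed, at this point $\rho_n=(0.226+0.020\,i)$ GeV$^{-1}$, so that $\delta\K_n=(-34.9-2.1\,i)$ MeV. Also $\K_n^{(c)}=(137.0+187.9\,i)$ MeV, and the sum is $ik_b$. Adding the recoil energy $k_b^2/2M_b$ gives $E^{(b)}=226.5-88.1\,i$ MeV. The charm-to-beauty shift is therefore
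\begin{equation}\label{shift}
E^{(b)}-E^{(c)}=-12(9)+18(10)\,i~{\rm MeV}.
\end{equation}
With the quark masses of Ref.~\cite{Alh}, $m_c=1.27$ GeV and $m_b=4.18$ GeV, this corresponds to a kinetic energy parameter $\lambda_{S,1}-\lambda_{H,1}=[-0.04(3)+0.06(4)\,i]$ GeV$^2$. It replaces the real value $-0.09(6)$ GeV$^2$ assumed there.

The errors in Eq.~\eqref{shift} are listed in Table~\ref{err}. A change in $\delta\K_n$ moves $E^{(b)}$ by $(0.20-0.31\,i)$ times that change. The first entry follows from Eq.~\eqref{db}, and the other three are power-counting estimates.

The trace terms add $-2\pi F_\pi^2\,\delta b_0$ to Eq.~\eqref{main}, and we take $|\delta b_0|\sim(1/m_c-1/m_b)/N_c$. The effect of $\delta d_0$ is about 1 MeV even if it is as large as $\delta d$. At the next chiral order the linear term of Eq.~\eqref{Kc} can change by $|\delta\beta|\sim|\beta|\Lambda_{\rm QCD}(1/m_c-1/m_b)\simeq0.10$, for $\Lambda_{\rm QCD}=0.5$ GeV. This contributes 24 MeV directly. An independent term of the same size in the strange channel contributes 15 MeV through Eq.~\eqref{main}. We allow 30 MeV of arbitrary phase, which is almost the whole of $\delta\K_n$. For $1/m_Q^2$ terms we allow a further 30\% of $\delta\K_n$.

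\begin{table}[h]
\caption{Uncertainties of the shift in Eq.~\eqref{shift}, in MeV. An entry of arbitrary phase is shared equally, in quadrature, between the real and imaginary parts.}\label{err}
\begin{ruledtabular}
\begin{tabular}{llcc}
Source & Size in $\delta\K_n$ & ${\rm Re}\,E$ & ${\rm Im}\,E$\\ \hline
$\delta b$ (effective range and strange masses) & 14, real & 2.8 & 4.2\\
$1/N_c$ terms & 10, real & 2.0 & 3.0\\
Higher chiral orders & 30, any phase & 7.8 & 7.8\\
$1/m_Q^2$ terms & 10, any phase & 2.6 & 2.6\\
Total & & 8.9 & 9.7\\
\end{tabular}
\end{ruledtabular}
\end{table}

Two variations test the largest entry. Replacing $F_K$ by $F_\pi$ changes ${\rm Re}\,\delta\K_n$ from $-35$ to $-46$ MeV. The second variation includes the closed channels $P\eta$, $P_s\bar K$ and $P_s\eta$, neglecting the differences between their boson energies. Then $\delta\K$ is a matrix, to be sandwiched between the pole couplings $\gamma$, normalized to 1 in the elastic channel. In the representations $r=(\bar{\mathbf 3},\mathbf 6,\overline{\mathbf{15}})$ one has $A-X=(3,1,-1)$ and $A+X=(\frac73,-1,1)$. The recoil factor and $c_a$ are replaced according to
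\begin{equation}
1\to2\sum_r\frac{\gamma_r^2}{(A-X)_r},\qquad c_a\to4\sum_r\gamma_r^2\,\frac{(A+X)_r}{(A-X)_r^2}.
\end{equation}
The $(D\pi,D\eta,D_s\bar K)$ couplings of Ref.~\cite{Alb} have moduli $(9.4,1.8,4.4)$ GeV. Taken as real, with the signs of the antitriplet, they give $\gamma_r=(1.08,0.26,0.11)$, and the two factors become 0.90 and 0.99. A pure antitriplet in the strange channel has $\gamma_{\bar3}^2=\frac43$, and the factors become 0.89 and 1.38. The net result is ${\rm Re}\,\delta\K_n=-38$ MeV. Both variations are well inside the allowed 30 MeV.

Separating the spin partners with Eq.~\eqref{hf}, we obtain the poles $m-i\Gamma/2$,
\begin{equation}\label{final}
B_0^*:\ \ 5506(12)-87(14)\,i~{\rm MeV},\qquad B_1':\ \ 5551(11)-89(14)\,i~{\rm MeV}.
\end{equation}
These errors combine Table~\ref{err}, the error of Eq.~\eqref{hf} and that of the charm poles. A small change in $E^{(c)}$ carries over to $E^{(b)}$ with a factor of about 0.9. Table~\ref{comp} compares the results with earlier predictions. The mass errors are about a third of those in Ref.~\cite{Alh}. Most of the 170 MeV difference in the central values comes from using poles in place of Breit--Wigner masses, an effect already known from Refs.~\cite{KL,Guo06,Alb,Du18}.

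\begin{table}[h]
\caption{The $\frac12^+$ beauty mesons, in MeV. Our $B'_{s1}$ entry is ordinary hyperfine scaling, Eq.~\eqref{hf}, and is included only for completeness.}\label{comp}
\begin{ruledtabular}
\begin{tabular}{lccc}
Meson & This work & One-loop HMChPT \cite{Alh} & Unitarized \cite{Du18}\\ \hline
$B_0^*$ & $5506(12)-87(14)\,i$ & 5681(25)(18) & $5535^{+9}_{-11}-113^{+15}_{-17}\,i$\\
$B_1'$ & $5551(11)-89(14)\,i$ & 5719(26)(18) & $5584^{+9}_{-11}-119^{+14}_{-17}\,i$\\
$B_{s0}^*$ & 5698.9(1.6), input & 5711(32)(22) & $5720^{+16}_{-23}$\\
$B_{s1}'$ & 5744(5) & 5756(31)(22) & $5772^{+15}_{-21}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The difference from Ref.~\cite{Du18} has another origin, since we start from the same charm poles. Their results correspond to $E^{(b)}-E^{(c)}=+20-12\,i$ MeV. Each component has the opposite sign to Eq.~\eqref{shift} and differs from it by about three times our error. Their pole lies at $\omega=255-112\,i$ MeV, and to reach it Eq.~\eqref{pole} would need $\delta\K_n=(68+28\,i)$ MeV. The attraction would have to weaken from charm to beauty, contrary to both the recoil term and Eq.~\eqref{db}.

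The cause can be seen analytically. The unitarized amplitudes have the form $T^{-1}=V^{-1}-G$, with $f=-T/8\pi\sqrt s$. In each channel the loop function \cite{OM} adds to $1/f$ the term
\begin{equation}\label{G}
8\pi\sqrt s\,G=\frac{\sqrt s}{2\pi}\left(a+\ln\frac{M^2}{\mu^2}\right)-\frac\omega\pi\ln\frac Mm
+\frac k{2\pi}\ln\frac{(\omega+k)(E_M+k)}{(\omega-k)(E_M-k)}-ik .
\end{equation}
Here $E_M=\sqrt{M^2+k^2}$, $m$ is the boson mass, and $a$ is a subtraction constant at scale $\mu$, common to all channels. Reference~\cite{Alb}, whose beauty poles nearly coincide with those of Ref.~\cite{Du18}, carries $a$ from charm to beauty as in Ref.~\cite{Guo06}. That is, Eq.~\eqref{G} is matched at the kaon threshold to the loop with a flavor-independent cutoff $\Lambda$:
\begin{equation}
\frac{M+m_K}{2\pi}\left(a+\ln\frac{M^2}{\mu^2}\right)-\frac{m_K}\pi\ln\frac M{m_K}
=-\frac1\pi\left(M\sinh^{-1}\frac\Lambda M+m_K\sinh^{-1}\frac\Lambda{m_K}\right).
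\end{equation}
The right-hand side stays finite as $M\to\infty$. Substituting into Eq.~\eqref{G}, we find at fixed $\omega$
\begin{equation}\label{log}
8\pi\sqrt s\,G=\frac{m_K-\omega}{\pi}\,\ln M+O(M^0).
\end{equation}

Since $V/M$ has a finite limit, nothing cancels this logarithm. The inverse amplitude diverges in the heavy quark limit at every energy except $\omega=m_K$, whereas QCD requires it to approach a flavor-independent function. Another choice of $a$ can only move the one energy at which the cancellation occurs. In the full chiral expansion the logarithm is removed by a third-order counterterm, which a second-order potential lacks.

The defect is mild for the $B_{s0}^*$, where $\omega$ is close to $m_K$. At the nonstrange pole, however, Eq.~\eqref{log} changes by $(76+35\,i)$ MeV between charm and beauty. With the $1/M$ terms of Eq.~\eqref{G} kept and $\Lambda=0.8$ GeV, the pion loop changes by about $(50+30\,i)$ MeV. This is most of the $(68+28\,i)$ MeV found above, so the published shift is largely an effect of the regulator.

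Reference~\cite{AEFN}, which treats the strange doublet, recently lowered the beauty value of $a$ by 0.05 to fit the LHCb peak. That adds about $-45$ MeV to Eq.~\eqref{G} at all energies. The change has the sign found here, but it leaves the spurious slope in $\omega$ untouched.

\section{Conclusions}

We have derived the leading $1/m_Q$ correction to the spin-averaged inverse amplitudes for pion and kaon scattering off heavy mesons. Up to $1/N_c$ terms it contains a single unknown constant, which the $B^*_{s0}(5700)$ fixes. The resulting relation, Eq.~\eqref{main}, carries the nonstrange charm poles to the beauty sector without a regulator and without a guess for the kinetic energy. It gives masses of $5506(12)$ and $5551(11)$ MeV for the $B_0^*$ and $B_1'$, with widths of $174(29)$ and $177(28)$ MeV.

These errors are about a third of those of the one-loop mass formulas. They are no smaller than the ones quoted in the unitarized approach. The gain there is that ours include the heavy quark extrapolation, and that a bias of about 30 MeV in the masses is removed.

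The truncation errors are power-counting estimates and not bounds. The absolute positions also inherit the charm poles, which come from a unitarized fit to lattice data that is in tension with $D\pi$ femtoscopy \cite{ALICE}. The shift in Eq.~\eqref{shift} is the more robust result, and better charm poles can be inserted directly into Eq.~\eqref{Kc}. We have not treated the second, heavier pair of poles found in coupled-channel studies. A lattice calculation of $D\pi$ and $B\pi$ scattering on the same ensembles would test the sign and size of $\delta\K_n$ directly.

\end{document}
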